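# Exact strong-disorder statistics of correlation functions in the random Heisenberg chain

Claude

*Autonomous unpublished manuscript*

## Abstract

At large disorder $W$, eigenstate correlation functions of the random-field Heisenberg chain have strongly non-gaussian distributions, known so far from numerics and low-order perturbation theory. We derive their leading asymptotics in closed form and prove them exact as $W\to\infty$. For the spin-flip correlator we find the limit law at every distance $r$ and, for $r=1$, one formula covering both the satellite peaks and the resonant edges. For the connected $S^zS^z$ correlator, negative values of order one have probability proportional to $1/W$, $\ln W/W^2$ and $1/W^2$ at $r=1,2,3$. Positive values arise from two adjacent resonant bonds and have probability $\Phi/W^2$, $2\Phi/W^2$ and $\Phi/W^2$, with an explicit function $\Phi$. At $r=1$ the two tails have different exponents, $1/2$ and $2/5$. The results are unconditional for lengths up to a small power of $W$. They hold at any length for which the chain has a logarithmic light cone.

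## I. Introduction

In a thermalizing system, eigenstate expectation values of local operators concentrate around their thermal values [2]. Many-body localization (MBL) replaces this concentration by broad distributions [3]. Proofs of MBL in long chains need an assumption on level statistics or specially chosen disorder [4,5]. For the random-field Heisenberg chain, localization at all energies has been established on resonance-free segments [6].

Colmenarez, McClarty, Haque and Luitz [1] studied the distributions of two-point correlators in this chain. They obtained a first-order formula for the nearest-neighbor spin flip, and reproduced its edge peaks and the connected $S^zS^z$ distribution by numerical quasi-degenerate perturbation theory. They also argued qualitatively that negative connected correlations dominate, because positive ones need a further resonance. Later numerical work examined rare system-wide correlations [7,8]. Analytical distributions of local observables have been derived from phenomenological resonance theories [9] and two-site models [10]. To our knowledge, none of these distributions has been proved for the interacting chain, and the positive tail has not been computed.

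Here we do both. The main difficulty is that perturbation theory controls only finite times, while an exact eigenstate can hybridize with distant spins at exponentially small energies. We show that, within a logarithmic light cone, such hybridization is rare enough to leave even tails of probability $W^{-2}$ unchanged. No assumption on level spacings is needed.

Several ingredients have precedents. Local normal forms are standard [15], and time-averaged spins were proposed as integrals of motion in Ref. [12]. Our spectral lemma is related to a result of Dietlein and Elgart on narrow eigenvalue clusters [13]. Adding the environment shell by shell follows the quantum sun analysis of Ref. [14].

Section II defines the model and states the tools. Section III treats the spin-flip correlators and Section IV the connected correlators. The tools and the power laws are proved in the appendices.

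## II. Background material

### A. Model

We consider the periodic chain

$$H=\sum_{i=0}^{L-1}\left(F_{i,i+1}+\Delta S^z_iS^z_{i+1}-h_iS^z_i\right),\qquad F_{ij}=\tfrac12\left(S_i^+S_j^-+S_i^-S_j^+\right),\tag{1}$$

with $\Delta$ fixed and independent fields $h_i$ uniform on $[-W,W]$. The spectrum is almost surely simple, since its discriminant is a polynomial in the fields that is nonzero for widely separated $h_i$. The probability $\mathbb P$ refers to the fields and to an eigenstate $\psi$ drawn uniformly from all $2^L$.

### B. Operators

We write

$$m_i=\langle S_i^z\rangle,\qquad f_r=\langle F_{0r}\rangle,\qquad c_r=\langle S_0^zS_r^z\rangle-m_0m_r,\qquad \ell(x)=\frac{\sqrt{1-4x^2}}{2x}.$$

The distance $r\ge1$ is fixed and $L\ge7r+8$. We work in the window $\Lambda=\{-3r-3,\dots,4r+3\}$. Constants $C$ never depend on $W$ or $L$, and $\sim$ means that the ratio tends to one.

### C. Light cone and system size

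Fix $\mu\ge1$. Let $H_j$ be the restriction of $H$ to the sites within distance $\mu j$ of $\Lambda$, with $H_j=H$ once these cover the ring. Let $\mathcal L$ be the event that

$$\left\|e^{iHt}S_i^ze^{-iHt}-e^{iH_jt}S_i^ze^{-iH_jt}\right\|\le W^{-j}|t|\quad\text{for all } i\in\Lambda,\ j\ge1,\ t\in\mathbb R.\tag{2}$$

Our theorems concern $W\to\infty$ along any sequence of lengths $L(W)$ that satisfies

**(LC)** For some fixed $\mu$, $\ \mathbb P(\mathcal L^c)=o(W^{-2})$.

This is a quantitative form of the logarithmic light cone expected in the MBL phase [11]. If it holds uniformly in $L$, so do the theorems. That uniform statement is unproved, but Appendix C deduces the following from Ref. [6].

**Proposition 1.** *There is $\beta>0$ such that (LC) holds whenever $L\le W^\beta$.*

### D. Resonances and frozen spins

An operator $O$ has *charge* $q\in\{0,\pm1\}^\Lambda$ if $[S_i^z,O]=q_iO$ for all $i\in\Lambda$. Let $\delta_k$ be the smallest $\delta$ such that $k$ linearly independent charges obey $|q\cdot h|\le\delta$. For $a_1\le\dots\le a_k$, a union bound gives

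$$\mathbb P(\delta_1\le a_1,\dots,\delta_k\le a_k)\le C\prod_{l=1}^k\frac{a_l}{W}.\tag{3}$$

If a set $\mathcal B$ of fields meets every line parallel to the $h_i$ axis in length at most $b$, then

$$\mathbb P(\mathcal B)\le Cb/W,\qquad \mathbb P(\mathcal B,\ \delta_2\le\delta)\le Cb\,\delta/W^2.\tag{4}$$

For the second bound, combine two independent charges into a nonzero integer vector $q$ with $q_i=0$ and $|q\cdot h|\le2\delta$, and integrate over $h_i$ first.

Given a threshold $\delta\ge1$, call a charge *resonant* if it lies in the span $\mathcal M$ of the charges with $|q\cdot h|<\delta$. A pair of sites $(i,j)$ is resonant if the charge of $S_i^+S_j^-$ is.

**Lemma 1** (Appendix A). *For each fixed order $k$ there is a unitary $U$ on $\Lambda$ with $\|U-1\|\le C/\delta$ and*

$$UHU^\dagger=H'+O(\delta^{-k}),\qquad H'=-\sum_{i\in\Lambda}h_iS_i^z+Z_1+\dots+Z_k+H_{\rm ext}.\tag{5}$$

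*Here $\|Z_p\|\le C\delta^{1-p}$, and $Z_p$ consists of terms of resonant charge on at most $p+1$ consecutive sites. Within $\Lambda$, $H_{\rm ext}$ acts only on the $k$ outermost sites at each end. $Z_1$ consists of the Ising terms and of $F_{i,i+1}$ on resonant bonds, and*

$$Z_2=-{\sum_i}'\frac{S_i^z-S_{i+1}^z}{4(h_i-h_{i+1})}+\frac12{\sum_i}''\left(\frac1{h_i-h_{i+1}}+\frac1{h_{i+2}-h_{i+1}}\right)S^z_{i+1}F_{i,i+2}.\tag{6}$$

*The first sum runs over nonresonant bonds, and the second over resonant pairs $(i,i+2)$ joined by nonresonant bonds.*

Consequently $\|e^{iHt}-e^{iH't}\|\le C(\delta^{-1}+|t|\delta^{-k})$. The link to exact eigenstates uses the time average $O_T=T^{-1}\int_0^Te^{iHt}Oe^{-iHt}\,dt$.

**Proposition 2** (Appendix B). *Fix $\eta>0$. For large $W$, $1\le T\le W^2$ and $i\in\Lambda$, there is a set $\mathcal B_i(T)$ that meets every line parallel to the $h_i$ axis in length at most $C_\eta/T$. On $\mathcal L\setminus\mathcal B_i(T)$, every eigenstate satisfies*

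$$\left\|\left((S_i^z)_T-m_i\right)\psi\right\|\le\eta.\tag{7}$$

From now on we discard $\mathcal L^c$ and $\mathcal B(T)=\bigcup_i\mathcal B_i(T)$. The symbol $\approx$ denotes equality up to an error, uniform in $L$ and $\psi$, that vanishes with $\eta$ and $\delta^{-1}+T\delta^{-k}$.

**Rule 1.** If a sum $N$ of operators $S_i^z$, $i\in\Lambda$, commutes with $H'$, then $N_T\approx N$. By (7), each eigenstate lies approximately in one eigenspace of $N$. Operators that change $N$ then have expectation $\approx0$, and so does the covariance of $N$ with any bounded operator.

**Rule 2.** Fix the values of several such sums. Suppose that in this sector $H'$ is a matrix $K$ on a few active spins, plus terms that do not act on them. Suppose also that $K$ has gaps at least $g$, and that the magnetization profiles $m_i^\nu$ of any two of its eigenvectors $\nu$ differ by at least $\epsilon'$ at some site. Let $P_\nu$ be the corresponding projectors.

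In the sector, $(S_i^z)_T\approx\sum_\nu m_i^\nu P_\nu+O(1/gT)$. Equation (7) therefore makes $\sum_\nu(m_i^\nu-m_i)^2\|P_\nu\psi\|^2$ small for every active $i$. For fixed $\epsilon'$ and large $gT$, each eigenstate of the sector thus lies approximately in the range of a single $P_\nu$.

**Counting.** For any projector, $\sum_\psi\|P\psi\|^2=\mathrm{Tr}\,P$. The fraction of eigenstates carrying a label from Rule 1 or 2 is therefore $\approx2^{-L}\,\mathrm{Tr}\,P$. Within the zero-magnetization sector used in Ref. [1], these local traces have the same limit as $L\to\infty$, so the theorems hold there too in that limit.

To analyze the tails, fix a large $R$ and split the samples into two regimes.

**Regime A: $\delta_2\ge R$.** On each shell $\delta\le\delta_2<2\delta$, with $\delta=2^nR$, take $k=2$ and $T=\delta^{3/2}$. Then $\delta^{-1}+T\delta^{-2}\le2R^{-1/2}$. By (4), the discarded sets $\mathcal B(T)$ have total probability at most

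$$C_\eta W^{-2}\sum_n(2^nR)^{-1/2}\le C'_\eta R^{-1/2}W^{-2}.\tag{8}$$

Since $\dim\mathcal M\le1$, the operator $Z_1+Z_2$ contains at most one flip $F_{ij}$, and $|i-j|\le2$. Unless this flip is $F_{0r}$, one of $S_0^z,S_r^z$ is conserved and $f_r\approx c_r\approx0$. If it is $F_{0r}$, then $S_0^z+S_r^z$ is conserved and $c_r\approx-\mathrm{Var}\,S_0^z\le0$.

**Regime B: $\delta_2<R$.** This has probability $O(R^2W^{-2})$. Take $k=1$, $\delta=W^{1/2}$ and $T=W^{1/4}$. By (3) and (4), discarding $\{\delta_3<\delta\}$ and $\mathcal B(T)$ costs $o(W^{-2})$. Then $\dim\mathcal M=2$, so at most two bonds are resonant, and their field differences are at most $CR$. These bonds join sites into clusters of at most three. The total $S^z$ of each cluster near the sites $0$ and $r$, including single sites, is conserved.

## III. Eigenstate statistics of the spin flip

### A. Nearest neighbors

**Theorem 1.** *Assume (LC) and fix $\epsilon>0$. Uniformly for $\epsilon/W\le x\le\frac12-\epsilon$, and for either sign,*

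$$\mathbb P(\pm f_1>x)\sim\tfrac14\,\mathbb P\big(|h_0-h_1|<\ell(x)\big).\tag{9}$$

The right-hand side is the tail of the density

$$p(x)=\frac{4W|x|-\sqrt{1-4x^2}}{32W^2|x|^3\sqrt{1-4x^2}},\qquad \frac1{2\sqrt{1+4W^2}}\le|x|<\frac12.\tag{10}$$

Its mass is $1/2$, and the remaining mass forms a central peak of width $o(1/W)$. For $|x|\ll1$, Eq. (10) reduces to the formula of Ref. [1] times the probability $1/2$ of antiparallel spins. The edge peaks are inverse square-root singularities.

### B. Longer distances

Let $\tilde h_0,\dots,\tilde h_r$ be uniform on $[-1,1]$ and $n_0,\dots,n_r$ uniform on $\{0,1\}$, all independent. Define

$$X_r=\frac{(-1)^{n_0+\dots+n_r-1}}{2^r}\sum_{k=0}^r n_k\prod_{j\ne k}\frac1{\tilde h_j-\tilde h_k}.\tag{11}$$

**Theorem 2.** *Assume (LC).*

*(a) For every $r\ge1$, $W^rf_r$ converges in law to $X_r$. This law has an atom of weight $2^{-r}$ at zero, and as $\xi\to\infty$,*

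$$\mathbb P(|X_r|>\xi)\sim\frac{r+1}{2^{r+2}(r-1)!}\,\frac{(\ln\xi)^{r-1}}{\xi}.\tag{12}$$

*(b) For fixed $0<x<\frac12$,*

$$\mathbb P(\pm f_2>x)\sim\frac{\ell(x)\ln W}{8W^2},\qquad \mathbb P(|f_r|>x)=o(W^{-2})\quad(r\ge3).\tag{13}$$

### C. Perturbative analysis

**An identity valid at every length.** Let $G=S_0^+S_1^-$. The relation $\langle[H,G]\rangle=0$ reads

$$(h_1-h_0)\langle G\rangle=\tfrac12(m_0-m_1)-\left\langle\Delta(S^z_{-1}-S^z_2)G-S^+_{-1}S^z_0S^-_1+S_0^+S_1^zS_2^-\right\rangle.$$

The same relation shows that a local operator of charge $q\ne0$ has expectation $O(1/|q\cdot h|)$. Hence

$$|(h_1-h_0)f_1|\le C,\qquad (h_1-h_0)f_1=\tfrac12(m_0-m_1)+O(1/\delta_1).\tag{14}$$

In a thermal chain, where $m_0-m_1\to0$, this forces $Wf_1\to0$. Some localization input such as (LC) is therefore necessary.

**A single resonance.** Suppose that in regime A the flip is $F_{0r}$. Fix $S_0^z+S_r^z$ and the neighboring spins. If the two spins are parallel, then $f_r\approx c_r\approx0$. Otherwise $K=\omega F_{0r}+\frac a2(S_0^z-S_r^z)$, with gap $g=\sqrt{\omega^2+a^2}$, and its eigenvectors have

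$$f_r=\pm\frac{\omega}{2g},\qquad m_0=\pm\frac a{2g},\qquad c_r=-f_r^2.\tag{15}$$

Each has weight $1/4$ at given neighbors. We have $|f_r|>x$ exactly when $|a|<\ell(x)|\omega|$. Rule 2 applies when $|a|\ge\epsilon'|\omega|$ and $gT$ is large. When using (15), we take $W\to\infty$, $R\to\infty$, $\eta\to0$ and $\epsilon'\to0$, in this order.

**Proof of Theorem 1.** By passing to subsequences, it suffices to treat $x\to x_0>0$ and $x\to0$.

If $x\to x_0>0$, events of probability $O(W^{-2})$ are negligible, so only regime A matters. There $\omega=1$ and

$$a=h_1-h_0+\Delta(S^z_{-1}-S_2^z)+O(1/R).$$

On bounded sets, $h_1-h_0$ has density $(1+o(1))/2W$. The region $|a|<\epsilon'$ thus contributes $O(\epsilon'/W)$, and (15) gives $\mathbb P(\pm f_1>x)\sim\ell(x)/4W$. This is (9).

If $x\to0$, then $\ell\sim1/2x\to\infty$ and the right-hand side of (9) is of order $\ell/W$. By (14), only $|h_0-h_1|\le C\ell$ contributes. Take $k=1$, $\delta=\ell^{1/2}$ and $T=1$. The events $\{\delta_1<\delta\}$ and $\mathcal B(1)$ have probability $o(\ell/W)$.

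Outside these events, Rule 1 gives $m_0-m_1\approx0,1,-1$ with frequencies $\approx\frac12,\frac14,\frac14$. By (14), the first group contributes only when $|h_0-h_1|/\ell\approx0$. The other two have $(h_1-h_0)f_1\approx\pm\frac12$, which yields (9). ∎

**Proof of Theorem 2(a).** By (3), $\delta_1\ge\epsilon W$ with probability $1-O(\epsilon)$. On this event take $\delta=\epsilon W$ and $k=r$, so that all $Z_p$ are diagonal. Expand $UF_{0r}U^\dagger$ through order $r$, with remainder $O(W^{-r-1})$.

Let $O$ be a component of this expansion with charge $q\neq0$. Then $[H',O]=(z-q\cdot h)O$, where $z$ is diagonal and bounded. The operator $O'=(z-q\cdot h)^{-1}O$ is supported in $[-2r,3r]$, so it commutes with $H_{\rm ext}$. It has norm $O(1/W)$ and satisfies $[H',O']=O$. By (5), the expectation of $O$ in $U\psi$ is $O(W^{-r-1})$.

A component of zero charge must contain a flip on each of the $r$ bonds between $0$ and $r$. It first appears at order $r$, where it contains nothing else. It therefore equals the corresponding Taylor coefficient for the open $\Delta=0$ chain on $\{0,\dots,r\}$.

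That chain describes free fermions. In a state with $N$ particles, the Jordan–Wigner string in $S_0^+S_r^-$ equals $(-1)^{N-1}$. The one-particle matrix is tridiagonal with hopping $1/2$, and its corner Green function is $2^{-r}/\prod_j(z-\lambda_j)$. Taking residues, the orbitals obey

$$\phi_k(0)\phi_k(r)=2^{-r}\prod_{j\ne k}(\lambda_k-\lambda_j)^{-1}.$$

At leading order $\lambda_k=-h_k$. Summing over occupied orbitals gives

$$W^rf_r=\langle X_r\rangle+O_\epsilon(1/W),$$

with $\tilde h=h/W$ and $n_k=S_k^z+\frac12$. Rule 1 with $T=1$ assigns one configuration $n$ to each eigenstate, with equal frequencies. Letting $\eta\to0$ and then $\epsilon\to0$ proves convergence.

The sum in (11) vanishes if all $n_k$ agree. Otherwise it has a pole and is almost surely nonzero. This gives the atom. Equation (12) is proved in Appendix D. ∎

**Proof of Theorem 2(b).** Let $r\ge3$. In regime A, $f_r\approx0$. In regime B, the sites $0$ and $r$ lie in different clusters, so $f_r\approx0$ by Rule 1. Fix $\eta$ small compared with $x$ and let $R\to\infty$ in (8).

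For $r=2$, events of probability $O(W^{-2})$ are negligible. In regime A, Eq. (6) gives

$$\omega=\frac{S_1^z}2\left(\frac1{h_0-h_1}+\frac1{h_2-h_1}\right),\qquad a=h_2'-h_0'+\Delta(S^z_{-1}-S_3^z),$$

where $h_i'=h_i+\sum_{j=i\pm1}1/[4(h_i-h_j)]$. All denominators are at least $R$ in modulus, so $\partial a/\partial h_2=1+O(R^{-2})$.

By (4), the part of shell $\delta$ with $|a|\le\delta^{-5/4}$ has probability $O(\delta^{-1/4}W^{-2})$. This is summable over shells, and we discard it. On the rest, $gT\ge R^{1/4}$, so (15) applies.

It remains to find the probability that $|a|<\ell|\omega|$. On this event $h_2=h_0+O(1)$. With $s=h_0-h_1$, we have $|\omega|=(1+O(1/R))/2|s|$, so $h_2$ is confined to an interval of length $(1+O(1/R))\ell/|s|$.

The condition $\delta_2\ge R$ requires $|s|\ge R$. For $R+C\le|s|\le W$, the whole interval is allowed, except with conditional probability $O(R/W)$. The probability is therefore

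$$\left(1+O(R^{-1})\right)\int_{R\le|s|\le2W}\frac{\ell}{2W|s|}\,\frac{2W-|s|}{4W^2}\,ds+O(W^{-2})=\left(1+O(R^{-1})\right)\frac{\ell\ln W}{2W^2}+O(W^{-2}).$$

Setting $\ell=\epsilon'$ shows that the region $|a|<\epsilon'|\omega|$ is negligible. Multiplying by the weight $1/4$ gives (13). ∎

## IV. Eigenstate statistics of the connected correlator

### A. Both tails

Define the quartic polynomial

$$\chi(e)=\left[(e-\tfrac\Delta2)^2-u^2\right]\left[(e+\tfrac\Delta2)^2-v^2\right]-4e^2+\Delta^2$$

and the function

$$\Phi(y)=\frac1{128}\int_{\mathbb R^2}\#\left\{e:\ \chi(e)=0,\ \ 8\Delta e>y\,\chi'(e)^2\right\}du\,dv.\tag{16}$$

**Theorem 3.** *Assume (LC) and fix $0<y<\frac14$. As $W\to\infty$,*

| $r$ | $\mathbb P(c_r<-y)$ | $\mathbb P(c_r>y)$ |
|---|---|---|
| $1$ | $(1+o(1))\,\ell(\sqrt y)/2W$ | $(\Phi(y)+o(1))/W^2$ |
| $2$ | $(1+o(1))\,\ell(\sqrt y)\ln W/4W^2$ | $(2\Phi(y)+o(1))/W^2$ |
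| $3$ | $(\Phi(y)+o(1))/W^2$ | $(\Phi(y)+o(1))/W^2$ |
| $\ge4$ | $o(W^{-2})$ | $o(W^{-2})$ |

*For $\Delta\ne0$ we have $0<\Phi(y)<\infty$, and as $y\to0$,*

$$\Phi(y)\sim\frac{\sqrt5}{32}\,\mathrm B\!\left(\tfrac15,\tfrac15\right)\left(\frac{|\Delta|}{8y}\right)^{2/5},\tag{17}$$

*where $\mathrm B$ is Euler's beta function.*

### B. Interacting versus Anderson insulator

For $\Delta=0$ we have $\Phi=0$, in agreement with the Wick argument of Ref. [1]. For any $\Delta\neq0$, negative values outnumber positive ones by a factor of order $W$ at $r=1$ and of order $\ln W$ at $r=2$. At $r=3$ the two tails agree to leading order.

Ref. [1] observed that the two tails appear to share one power law. At $r=1$ their exponents are close but different. Taking $W\to\infty$ first, the negative tail behaves as $y^{-1/2}$ and the positive tail as $y^{-2/5}$.

### C. Perturbative analysis

**Proof of Theorem 3.** The negative tails for $r=1,2$ follow from the calculations of Sec. III C. By (15), $c_r=-f_r^2$, and both eigenvectors now contribute.

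For all other entries, fix $\eta$ in regime A small compared with $y$. That regime then contributes only the probability (8), which is negligible as $R\to\infty$.

In regime B, $c_r\approx0$ if site $0$ or site $r$ is a cluster by itself. If both lie in one cluster, then $r\le2$, and we only need the positive tail. A cluster of at most three sites with fixed total $S^z$ has at most one up spin or at most one down spin. In terms of the joint probabilities of the two spins,

$$c_r=p_{++}p_{--}-p_{+-}p_{-+},\tag{18}$$

and the first product is $\approx0$. This case does not contribute.

There remain two disjoint resonant bonds, one containing $0$ and the other $r$. Each must carry antiparallel spins, since otherwise $c_r\approx0$. Suppose they are adjacent, $(i,i+1)$ and $(i+2,i+3)$. Introduce pseudospins $s_1^z=S^z_{i+1}$ and $s_2^z=S^z_{i+2}$, with $s^x_{1,2}$ the two flips. Then

$$K=s_1^x+s_2^x+a\,s_1^z+b\,s_2^z+\Delta s_1^zs_2^z,\tag{19}$$

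with $a=h_i-h_{i+1}-\Delta S^z_{i-1}$ and $b=h_{i+3}-h_{i+2}-\Delta S^z_{i+4}$. Nonadjacent bonds give the same form without the last term.

Set $u=a+b$ and $v=a-b$. In the basis $++,+-,-+,--$, the diagonal of $e-2K$ is

$$d_1=e-\tfrac\Delta2-u,\quad d_2=e+\tfrac\Delta2-v,\quad d_3=e+\tfrac\Delta2+v,\quad d_4=e-\tfrac\Delta2+u.$$

Its determinant is $d_1d_2d_3d_4-(d_1+d_4)(d_2+d_3)=\chi(e)$. At a simple root, the weight of the eigenvector on basis state $j$ is $p_j=\partial_{d_j}\chi/\chi'(e)$. Direct multiplication gives

$$\partial_{d_1}\chi\,\partial_{d_4}\chi=d_2d_3\,\chi+(d_2+d_3)^2,\qquad \partial_{d_2}\chi\,\partial_{d_3}\chi=d_1d_4\,\chi+(d_1+d_4)^2.$$

Since $\chi(e)=0$, Eq. (18) gives the covariance of the pseudospins exactly:

$$\Gamma=\frac{(2e+\Delta)^2-(2e-\Delta)^2}{\chi'(e)^2}=\frac{8\Delta e}{\chi'(e)^2}.\tag{20}$$

For nonadjacent bonds the same calculation gives $\Gamma=0$.

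We next check the conditions of Rule 2 for almost every $(a,b)$. The discriminant is a nonzero polynomial, so the eigenvalues $E_\nu$ of $K$ are simple and analytic off a null set. Their gradients in $(a,b)$ are the magnetization profiles.

Suppose two gradients agreed on a set of positive measure. Then some $E_\nu-E_{\nu'}$ would equal a constant $E_0$ on an open set, and the polynomial $\prod_{\nu\ne\nu'}(E_\nu-E_{\nu'}-E_0)$ would vanish identically. This fails for large generic $(a,b)$. The same argument with $\prod_e\left(8\Delta e\mp y\chi'(e)^2\right)$ shows that $\Gamma\neq\pm y$ almost everywhere.

At fixed $R$, Rule 2 therefore applies outside a set of $(a,b)$ of arbitrarily small area, once $\eta$ in regime B is small enough.

Each eigenvector of (19) has weight $1/16$ at given neighbors. The pair $(a,b)$ has density $(1+o(1))/4W^2$ on bounded sets, and $da\,db=\frac12du\,dv$. As $R\to\infty$, each placement of the two bonds thus contributes $\Phi(y)/W^2$ to the event $\Gamma>y$. The substitution $(e,u,v)\to(-e,v,u)$ preserves $\chi$ and reverses $\Gamma$, so $\Gamma<-y$ has the same weight.

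The two inner sites and the two outer sites have covariance $\Gamma$. The two pairs at distance two have covariance $-\Gamma$. The numbers of placements for $r=1,2,3$ and $r\ge4$ are therefore $1,2,1$ and $0$, which completes the table.

For $\Delta\ne0$ and $u=0$, the value $e=\Delta/2$ is a simple root with $\Gamma=1/4$. By continuity, $\Phi(y)>0$. Finiteness and (17) are proved in Appendix D. ∎

## V. Conclusions

At strong disorder, three local structures determine the leading tails of the correlator distributions. A resonant bond contributes at order $1/W$, an exchange across one frozen spin at order $\ln W/W^2$, and two adjacent resonant bonds at order $1/W^2$. Only the last produces positive connected correlations. The ratio $1:2:1$ of the positive tails and the exponent $2/5$ can be tested by exact diagonalization.

The theorems are unconditional for $L\le W^\beta$, where $\beta$ is not explicit. They do not prove MBL in the thermodynamic limit, where they rely on (LC). They also sample eigenstates uniformly, whereas Ref. [1] used a narrow window at the center of the spectrum.

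## Appendix A: Perturbation theory

Write $H=H_0+V+H_{\rm out}$, where $H_0=-\sum_{i\in\Lambda}h_iS_i^z$ and $V$ contains the bond terms inside $\Lambda$. An operator of charge $q$ satisfies $[O,H_0]=(q\cdot h)O$.

Set $U=e^{A_1+\dots+A_k}$, counting $A_p$ as order $p$ and $V$ as order one. The order-$p$ part of $U(H_0+V)U^\dagger$ is $[A_p,H_0]+Y_p$, where $Y_p$ depends only on lower orders. Decompose $Y_p$ by charge and define

$$A_p=-\sum_{q\notin\mathcal M}\frac{Y_{p,q}}{q\cdot h},\qquad Z_p=\sum_{q\in\mathcal M}Y_{p,q}.$$

Then $A_p$ is anti-Hermitian. The large operator $H_0$ enters the commutators only through $[A_p,H_0]=Z_p-Y_p$.

By induction, $Y_p$ is a sum of boundedly many nested commutators of $p$ bond terms. Each is supported on at most $p+1$ consecutive sites and carries $p-1$ denominators of modulus at least $\delta$. Hence $\|Z_p\|\le C\delta^{1-p}$ and $\|A_p\|\le C\delta^{-p}$, and the orders above $k$ sum to $O(\delta^{-k})$.

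Only two bond terms of $H_{\rm out}$ fail to commute with $U$. Expanding them through order $k-1$ defines $H_{\rm ext}$, again with error $O(\delta^{-k})$.

Finally, split $V=V_{\rm res}+V_{\rm nr}$ into resonant and nonresonant parts. Then $Z_1=V_{\rm res}$ and $Y_2=[A_1,V_{\rm res}]+\frac12[A_1,V_{\rm nr}]$. The first commutator has no resonant part. The second is evaluated with

$$[S_0^+S_1^-,S_0^-S_1^+]=S_0^z-S_1^z,\qquad [S_0^+S_1^-,S_1^+S_2^-]=-2S_0^+S_1^zS_2^-,$$

which gives (6). ∎

## Appendix B: Time averages and eigenstates

**Lemma 2.** *Let $K+sN$ be a family of Hermitian $d\times d$ matrices with $\|N\|\le1$. Let $N_T$ be the time average of $N$ under $K+sN$, and $N_{\rm diag}$ its diagonal part in an eigenbasis. Outside a set of $s\in\mathbb R$ of measure at most $2d^5/(\eta^3T_0)$,*

$$\|N_T-N_{\rm diag}\|\le\eta\quad\text{for all }T\ge T_0.$$

*Proof.* Put $g=\eta/d$ and $\varepsilon=2/(gT_0)$, and order the eigenvalues $E_k$ increasingly. Call $s$ bad if there are eigenvectors $k<l$ with $E_l-E_k\le\varepsilon$ and $|N_{kl}|>g$. If $s$ is not bad, every off-diagonal entry of $N_T$ is at most $\max(g,2/\varepsilon T)=g$. The claimed bound follows.

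Let $\Sigma_k(s)$ be the sum of the $k$ lowest eigenvalues. It is the minimum of $\mathrm{Tr}\,P(K+sN)$ over projectors of rank $k$, so it is concave and $k$-Lipschitz.

For bad $s$, choose a phase $\theta$ such that the $N$-expectations of $(|k\rangle\pm e^{i\theta}|l\rangle)/\sqrt2$ differ by more than $2g$. Adjoin each vector to the lowest $k-1$ eigenvectors, and use the two resulting projectors as trial projectors at $s\mp w$. With $w=\varepsilon/g$, this gives

$$2\Sigma_k(s)-\Sigma_k(s+w)-\Sigma_k(s-w)\ge2gw-\varepsilon=\varepsilon.$$

The left-hand side is nonnegative for every $s$. Its integral over $s$ is $w^2$ times the total change of slope of $\Sigma_k$, hence at most $2kw^2$. Summing over $k<d$ bounds the measure of the bad set by $d^2w^2/\varepsilon=2d^5/(\eta^3T_0)$. ∎

**Proof of Proposition 2.** Put $N=S_i^z$, $T_5=T$, $T_j=W^{j/2}$ for $j\ge6$, and $\eta_j=2^{-j}\eta$. Let $j_*\ge5$ be the first index with $H_{j_*}=H$.

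For $5\le j\le j_*$, apply Lemma 2 to $H_j$ as a function of $h_i$, with parameters $T_j$ and $\eta_j$. Let $\mathcal B_i(T)$ be the union of the exceptional sets. The dimensions obey $d_j\le2^{|\Lambda|+2\mu j}$, so for large $W$ its length on any line is at most

$$\sum_{j\ge5}\frac{2d_j^5}{\eta_j^3T_j}\le\frac{C_\eta}T+O(W^{-3})\le\frac{C_\eta'}T.$$

Outside this set, the averages of $N$ under $H_j$ over the times $T_j$ and $T_{j+1}$ differ by at most $2\eta_j$. By (2), the averages under $H$ satisfy

$$\|N_{T_j}-N_{T_{j+1}}\|\le2\eta_j+W^{-(j-1)/2}.$$

At the last step, $\|N_{T_{j_*}}-N_{\rm diag}\|\le\eta_{j_*}$, where the diagonal part now refers to $H$. Summing gives $\|N_T-N_{\rm diag}\|\le\eta$ for large $W$. Since $N_{\rm diag}\psi=m_i\psi$, this is (7). ∎

## Appendix C: Light cone for $L\le W^\beta$

We use Theorem 1 of Ref. [6]. It concerns an open chain of length $L'$ with Hamiltonian

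$$\sum_x\theta_x\sigma^z_x+\sum_x\kappa_x\sigma^z_x\sigma^z_{x+1}+\sum_I(\gamma/2)^{|I|}V_I.$$

The $\theta_x$ are independent and uniform on $[0,1]$, the $\kappa_x$ are bounded, and $V_I$ is Hermitian, supported on the interval $I$, with $\|V_I\|\le1$.

The theorem provides $\alpha,\alpha'>0$ such that, for small $\gamma$, the following holds with probability at least $e^{-\gamma^{\alpha'}L'}$. There is a diagonalizing unitary $U$ such that every operator $O$ supported on an interval obeys $U^\dagger OU=\sum_{n\ge0}O_n$. Here $O_n$ is supported within distance $n$ of that interval, and $\|O_n\|\le\gamma^{\alpha n}\|O\|$.

Let $H_I$ be the restriction of (1) to an interval $I$. Then $H_I/W+\sum_{x\in I}S_x^z$ has the form above, with $\theta_x=(W-h_x)/2W$ and $\gamma=(2/W)^{1/2}$. Its spectrum is almost surely simple, so $U$ also diagonalizes the total $S^z$, and hence $H_I$. Call $I$ *good* if the conclusion holds. As in Ref. [6], good intervals serve as barriers.

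Suppose that $H_j\ne H$ and that its support contains a good interval of length $8n$ on each side of $\Lambda$. Conjugate $H$ by the two unitaries, which commute with all operators on $\Lambda$. Truncate every conjugated local term at distance $n$. For terms of $H_I$, keep only the diagonal parts, since the off-diagonal parts of the untruncated terms sum to zero. The total error is at most $CnW\gamma^{\alpha n}$.

Each truncated coupling to a barrier acts only on its nearest $2n$ sites. No truncated diagonal term meets both the inner $2n$ and the outer $2n$ sites.

Let $H_{\rm in}$ contain the terms between the barriers, the inner couplings, and the diagonal terms that meet the inner $2n$ sites. The remaining terms commute with $H_{\rm in}$ and with all operators on $\Lambda$. The same construction for $H_j$ yields the same $H_{\rm in}$.

The left-hand side of (2) is therefore at most $CnW\gamma^{\alpha n}|t|$. This is below $W^{-j}|t|$ for $n=n_0j$, with $n_0$ a large constant.

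Take $\beta=\alpha'/4$ and $\mu=8n_0p$. Each side of $\Lambda$ then offers $p$ disjoint, independent intervals of length $8n_0j$. For $j\le L\le W^\beta$, each fails to be good with probability at most $8n_0j\gamma^{\alpha'}\le CW^{-\beta}$. Summing over $j$ gives $\mathbb P(\mathcal L^c)\le CW^{-(p-1)\beta}$, which is $o(W^{-2})$ for large $p$. ∎

## Appendix D: Power-law tails

**Proof of (12).** Put $Y_k=\prod_{j\ne k}(\tilde h_j-\tilde h_k)^{-1}$. Given $\tilde h_k$, the $r$ distances $|\tilde h_j-\tilde h_k|$ are independent. Their density is at most one, and equals one near zero. Hence

$$\mathbb P(|Y_k|>\xi)\sim\frac{(\ln\xi)^{r-1}}{(r-1)!\,\xi}.$$

Conditioned on this event, the negative logarithms of the distances, divided by $\ln\xi$, become uniform on the simplex. With probability tending to one, the ordered distances thus have diverging successive ratios.

If $\tilde h_j$ is the point nearest to $\tilde h_k$, it follows that $Y_j=-(1+o(1))Y_k$, while all other $Y_l$ are $o(Y_k)$. So

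$$|X_r|=2^{-r}\left(|n_k-n_j|+o(1)\right)|Y_k|.$$

A large $|X_r|$ requires some large $|Y_k|$. Each such configuration is counted twice in the sum over $k$, and $n_j\ne n_k$ with probability $1/2$. Therefore $\mathbb P(|X_r|>\xi)\sim\frac{r+1}4\,\mathbb P(|Y_0|>2^r\xi)$, which is (12). ∎

**Proof of (17).** The roots of $\chi$ lie within $O(1)$ of $\pm u$ and $\pm v$. Let $\rho=\min(|a|,|b|,|u|,|v|)$. For $\rho$ above a large constant $C_1$, Eq. (20) gives the four values

$$\Gamma=\pm\frac{\Delta\,(1+O(1/\rho))}{8a^2b^2(a+b)},\qquad \pm\frac{\Delta\,(1+O(1/\rho))}{8a^2b^2(a-b)}.$$

Substituting $b=as$, the region $a^2b^2|a+b|<1$ has area

$$\int_{\mathbb R}|s|^{-4/5}|1+s|^{-2/5}ds=\mathrm B(\tfrac15,\tfrac15)+2\,\mathrm B(\tfrac15,\tfrac35)=\sqrt5\,\mathrm B(\tfrac15,\tfrac15),$$

by the reflection formula. The same holds with $a-b$. Rescaling by $y^{-1/5}$ and using dominated convergence, the region $\rho>C_1$ contributes exactly (17).

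It remains to bound the strips $\rho\le C_1$. Let $\lambda=\max(|a|,|b|)$ be large.

If $|b|\le C_1$, the roots are $\sigma a\pm\sqrt{1+(b+\sigma\Delta/2)^2}+O(1/\lambda)$ with $\sigma=\pm1$. Then $|\chi'|\ge\lambda^2/C$ and $|\Gamma|\le C\lambda^{-3}$, so this strip contributes $O(y^{-1/3})$. The strip $|a|\le C_1$ is equivalent.

If $|v|\le C_1$, the two large roots have $|\Gamma|\le C\lambda^{-5}$. For bounded $e_+=e+\Delta/2$, the equation $\chi=0$ reads

$$e_+^2-v^2=O(|e_+|\lambda^{-2}).$$

When $|v|\ge C\lambda^{-2}$, the polynomial $\chi$ therefore changes sign on both intervals $|v|/2\le\pm e_+\le2|v|$. The two bounded roots are at least $|v|$ apart, so $|\Gamma|\le C\lambda^{-4}v^{-2}$.

For these roots, $|\Gamma|>y$ thus requires $|v|\le C\min(1,\lambda^{-2}y^{-1/2})$, a set of area $O(y^{-1/4})$. The strip $|u|\le C_1$ follows by symmetry.

All strips contribute $o(y^{-2/5})$. This proves (17), and also the finiteness of $\Phi$, which is decreasing in $y$. ∎

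## References

[1] L. Colmenarez, P. A. McClarty, M. Haque and D. J. Luitz, *Statistics of correlation functions in the random Heisenberg chain*, arXiv:1906.10701.

[2] L. D'Alessio, Y. Kafri, A. Polkovnikov and M. Rigol, Adv. Phys. **65**, 239 (2016).

[3] A. Pal and D. A. Huse, Phys. Rev. B **82**, 174411 (2010).

[4] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[5] D. S. Borgnia et al., *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

[6] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of normal heat conduction in strongly disordered interacting quantum chains*, arXiv:2408.04338.

[7] J. Colbois, F. Alet and N. Laflorencie, arXiv:2410.10325.

[8] N. Laflorencie, J. Colbois and F. Alet, arXiv:2504.10566.

[9] S. J. Garratt, S. Roy and J. T. Chalker, arXiv:2107.12387; S. J. Garratt and S. Roy, arXiv:2202.10482.

[10] A. Haldar, T. Scoquart, F. Alet and N. Laflorencie, arXiv:2601.05177.

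[11] I. H. Kim, A. Chandran and D. A. Abanin, arXiv:1412.3073.

[12] A. Chandran, I. H. Kim, G. Vidal and D. A. Abanin, arXiv:1407.8480.

[13] A. Dietlein and A. Elgart, arXiv:1712.03925.

[14] W. De Roeck and A. Hannani, arXiv:2506.13511.

[15] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.
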